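\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Price}{\mathrm{Price}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\len}{\mathrm{len}}

\newenvironment{proof}{\par\noindent{\bf Proof:~~}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{lemmaproof}{\par\noindent{\em Proof of Lemma:~~}}{\hfill$\square$\par\medskip}

\title{The Price of Uncertain Priors, to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study source coding when the receiver knows the source distribution only up
to a factor $\alpha$. Braverman and Juba asked for the resulting redundancy up
to an additive constant. We determine it for every $\alpha$, every error
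probability $\epsilon$, and every size of the message set. For large message
sets the error-free redundancy is $2\log\alpha+O(1)$. For $\alpha^{2j}$ possible
messages it is smaller by the $(j+1)$-fold iterated logarithm of $\alpha$. With
error $\epsilon\geq1/\alpha$ and a large message set, it is
$(1-\epsilon)(\log\alpha+\log\max\{\log\alpha,1/\epsilon\})+O(1)$. This
sharpens the published lower bound for small $\epsilon$ and corrects it for
constant $\epsilon$. We also determine, up to a constant, the error-free
per-message redundancy when at least logarithmically many messages are sent
together, which disproves a conjecture of Kamath.
\end{abstract}

\section{Introduction}
Shannon~\cite{shannon48} showed that a message drawn from a distribution $P$ can
be described in about $H(P)$ bits, provided that both parties know $P$. This
assumption often fails. Two speakers of a language, or two machines that have
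estimated frequencies from different data, will hold similar but unequal
beliefs. Juba, Kalai, Khanna and Sudan~\cite{jkks11} modeled this by giving the
receiver a {\em prior} $Q$ that agrees with $P$ on every message up to a factor
$\alpha$. They showed that, with shared randomness, $H(P)+2\log\alpha+2$ bits
suffice for error-free decoding.

Braverman and Juba~\cite{bj19} studied how much of this overhead, the {\em price
of uncertainty}, is necessary. They proved a lower bound of
$2\log\alpha-3\log\log\alpha-O(1)$. For schemes that may err with probability
$\epsilon>1/\alpha$, they gave a code of length
$H(P)+\log\alpha+\log1/\epsilon+1$ and stated a lower bound on the overhead of
$\log\alpha+\log1/\epsilon-\frac92\log\log\alpha-O(1)$. Overhead is measured
against the best one-to-one code, which can be about $\log H(P)$ bits shorter
than the entropy, so these bounds leave a gap of order
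$\log H(P)+\log\log\alpha$. Their first open question was whether the gap can be
reduced to a constant. Their second concerned the price of sending many
messages, for which they recorded a conjecture of Kamath.

In this work we answer the first question for all values of the parameters. For
a set of $N$ messages, the error-free price is, up to an absolute additive
constant,
\[
\rho(\alpha,N)=2\log\alpha-\max_{k\geq1}\,\log^{(k)}\frac{\alpha^{2k}}{N},
\]
where $\log^{(k)}$ is the $k$-fold iterated logarithm, truncated below at $1$.
The price thus falls short of $2\log\alpha$ by $\log\log\alpha$ when
$N=\alpha^2$, by $\log\log\log\alpha$ when $N=\alpha^4$, and so on. It is
$2\log\alpha+O(1)$ once $N\geq\alpha^{2\log^*\alpha}$. With error $\epsilon$,
the price is
\[
(1-\epsilon)\min\bigl\{\rho(\alpha,N),\
\log\alpha+\log\max\{\log\alpha,1/\epsilon\}\bigr\}+O(1).
\]
We also find the error-free price per message, again up to a constant, when
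$n\geq\log N$ independent messages are sent. For $n=N^\beta$ its leading term is
$\min\{2\log\alpha,(1-\beta)\log N\}$, whereas Kamath conjectured
$(2-2\beta)\log\alpha$.

Our lower bounds build on the construction of Braverman and Juba, in which one
likely message hides among many that are $\alpha^2$ times less likely. The
unlikely messages are cheap to send relative to their information content, so
they must be given little total mass, and this costs $\log\log\alpha$ bits. We
let them hide in turn among still less likely messages, and repeat. Each new
level replaces the loss by its logarithm. For the matching upper bound we
analyze the scheme of Juba et al.\ through the level sets of $P$, and show that
no prior makes better use of its $N$ messages. When errors are allowed, we bound
a weighted sum of length and error one message at a time, which avoids the
losses caused by Markov's inequality.

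\subsection{Aside: why not $\log\alpha+\log1/\epsilon$?}\label{aside}
For constant $\epsilon$ our answer is smaller than the lower bound stated
in~\cite{bj19}. That statement is incorrect in this range, as one can see
without our results. Let the sender transmit nothing with probability
$\epsilon/2$, and otherwise use the scheme of~\cite{bj19} with error
$\epsilon/2$. The expected length is at most
$(1-\epsilon/2)(H(P)+\log\alpha+\log(2/\epsilon)+1)$. By
inequality~\eqref{ao} below, the overhead is then at most
$(1-\epsilon/2)\log\alpha$ plus a term depending only on $\epsilon$. The
argument in~\cite{bj19} finds collisions among messages with short codewords,
but it guarantees only that these make up about a $\log\log\alpha/\log\alpha$
fraction of all messages. A saving of a factor $1-\epsilon$ is familiar from
ordinary source coding with errors~\cite{ky05,kpv15}. For
$1/\alpha\leq\epsilon\leq1/\log\alpha$ and large $N$ the saving is only $O(1)$
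bits, and we show that the price is indeed $\log\alpha+\log1/\epsilon+O(1)$.

\section{The Model and Earlier Results}
Let $M$ be a set of $N\geq2$ messages and let $\alpha\geq2$. (For smaller
$\alpha$ the price is $O(1)$ by monotonicity.) Logarithms are binary, and $O(1)$
denotes a quantity of either sign bounded by an absolute constant. Alice holds a
distribution $P$ on $M$ and a message $m\sim P$. Bob holds a distribution $Q$.
They share an infinite string $R$ of independent uniform bits.

\begin{definition}[Close priors~\cite{jkks11}]
The distributions $P$ and $Q$ are {\em $\alpha$-close} if
$P(x)/\alpha\leq Q(x)\leq\alpha P(x)$ for all $x\in M$.
\end{definition}

\begin{definition}[Coding schemes~\cite{jkks11,hs16,bj19}]
A {\em scheme} consists of an encoder $c=\Enc(m,R,P)\in\{0,1\}^*$ and a decoder
$\Dec(c,R,Q)\in M$. It is {\em error-free} if the decoder returns $m$ for all
$m$, all $R$, and all $\alpha$-close $P,Q$. It has {\em error $\epsilon$} if, for
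all $\alpha$-close $P,Q$, the decoder returns $m$ with probability at least
$1-\epsilon$ over $m\sim P$ and $R$. Its {\em length} on $P$ is
$\bbE_{m,R}|\Enc(m,R,P)|$.
\end{definition}

\begin{definition}[Redundancy~\cite{bj19} and price]
Let $\ell(P)$ be the least expected length under $P$ of a one-to-one map
$M\to\{0,1\}^*$. The {\em redundancy} of a scheme is the supremum over $P$ of
its length on $P$ minus $\ell(P)$. We write $\Price(\alpha,\epsilon,N)$ for the
infimum of the redundancy over schemes with error $\epsilon$, where $\epsilon=0$
means error-free.
\end{definition}

The benchmark $\ell(P)$ is related to the entropy by
\begin{equation}\label{ao}
\ell(P)\leq H(P)\leq\ell(P)+\log(\ell(P)+1)+\log e,
\end{equation}
where the second inequality is due to Alon and Orlitsky~\cite{ao94}. We prove
our upper bounds against $\ell(P)$ and our lower bounds against $H(P)$, so the
results hold for either benchmark. To our knowledge, the best previous bounds
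are the following, together with the statement discussed in
Section~\ref{aside}.

\begin{theorem}[\cite{jkks11,bj19}]
There is an error-free scheme of length at most $H(P)+2\log\alpha+2$, and a
scheme with error $\epsilon$ of length at most
$H(P)+\log(\alpha/\epsilon)+1$. For large $\alpha$ and $N\geq\alpha^2$, every
error-free scheme has redundancy at least $2\log\alpha-3\log\log\alpha-O(1)$.
\end{theorem}

Both schemes use a hashing technique of Braverman and Rao~\cite{br14}, and so
will ours. The string $R$ supplies an independent infinite random string $r_x$
for each $x\in M$. (On the null event that two of them coincide, the parties use
fixed distinct strings instead.) Alice sends a prefix of $r_m$. Bob outputs a
message $x$ of largest $Q(x)$ among those for which $r_x$ has this prefix. We
call this the {\em standard decoder}.

Our analysis uses the level-set counts
\[
F_P(z)=|\{x:P(x)\geq z\}|,\qquad z>0.
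\]
If $m\sim P$ and $Z$ is uniform on $(0,P(m)]$, then $F_P$ is the probability
density of $Z$. The quantity $\bbE\log F_P(Z)=\int F_P\log F_P$ is the {\em
discrete layered entropy} studied by Li~\cite{li25}, who proved
(Propositions~2 and~6 there) that
\begin{equation}\label{li}
\ell(P)\leq\bbE\log F_P(Z)\leq\ell(P)+2.
\end{equation}
In particular, any $u$ distinct binary strings have average length at least
$\log u-2$.

Other work concerns variants of the model: deterministic
schemes~\cite{hs16,golowich}, imperfectly shared randomness~\cite{cgms}, and
practical compression with mismatched predictive models~\cite{at26,ht26}. We
assume perfectly shared randomness throughout.

\section{The Price of Uncertainty for One Message}
Write $A=\alpha^2$ and $a=2\log\alpha$. Let $\log^{(1)}x=\log\max\{x,2\}$, and
let $\log^{(k)}$ be its $k$-fold iterate. For $V\geq1$ and $0\leq\epsilon\leq1$,
define
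\begin{gather*}
\sigma(\alpha,V)=\max_{k\geq1}\log^{(k)}(A^k/V),\qquad
\rho(\alpha,V)=a-\sigma(\alpha,V),\\
\psi(\alpha,\epsilon)=\log\alpha+\log\max\{\log\alpha,1/\epsilon\},
\end{gather*}
with $\psi(\alpha,0)=\infty$. Our main result combines the four bounds proved in
this section.

\begin{theorem}\label{main}
For all $\alpha\geq2$, $N\geq2$ and $0\leq\epsilon\leq1$,
\[
\Price(\alpha,\epsilon,N)=
(1-\epsilon)\min\{\rho(\alpha,N),\psi(\alpha,\epsilon)\}+O(1).
\]
\end{theorem}

We first record some properties of $\rho$. Since $\log^{(1)}$ is nondecreasing
and $1$-Lipschitz, induction on $k$ gives
\begin{equation}\label{lip}
\log^{(k)}(xy)\leq\log^{(k)}x+\log y\qquad(y\geq1).
\end{equation}
From this, and the fact that $\sigma$ is nondecreasing in $\alpha$, we get for
$y\geq1$ that
\begin{equation}\label{rhofacts}
\rho(\alpha,V)\leq\rho(\alpha,yV)\leq\rho(\alpha,V)+\log y,\qquad
\rho(\sqrt2\,\alpha,V)\leq\rho(\alpha,V)+1.
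\end{equation}
For $k\geq2$ we have $ka\leq A^{k-1}$, so $\log^{(k)}(A^k)$ is nonincreasing in
$k$. It starts at $a$ and is eventually $1$. Thus the maximum defining $\sigma$
exists, and $0\leq\rho(\alpha,V)\leq\min\{a-1,\log V\}$. The same monotonicity
gives $\sigma(\alpha,A^j)=\log^{(j+1)}A=\log^{(j+1)}\alpha+O(1)$ for integers
$j\geq1$. Finally, let $J=\log^*\alpha$ be the least $J\geq1$ with
$\log^{(J)}\alpha=1$. For $V\geq A^J$,
\[
\sigma(\alpha,V)\leq\log^{(J+1)}(A^{J+1})=\log^{(J)}((J+1)a)=O(1)
\]
by~\eqref{lip}, because $(J+1)a=O(\alpha)$. These are the special cases quoted
in the introduction.

\subsection{The price of error-free communication}

\subsubsection{Upper bound for error-free communication}
The scheme of Juba et al.\ turns out to be optimal up to a constant for every
$N$. Only its analysis needs to change.

\begin{theorem}\label{ub0}
There is an error-free scheme with redundancy at most $\rho(\alpha,N)+7$.
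\end{theorem}
\begin{proof}
Call $x\neq m$ a {\em rival} of $m$ if $P(x)\geq P(m)/A$. Alice sends the
shortest prefix of $r_m$ that no rival shares. Any other message $x$ that shares
this prefix has $Q(x)\leq\alpha P(x)<P(m)/\alpha\leq Q(m)$, so the standard
decoder is correct.

Let $f=F_P(P(m)/A)$ and $\phi=\lceil\log f\rceil-\log f$. By a union bound over
the rivals, the expected length given $m$ is at most
\[
\sum_{t\geq0}\min\{1,f2^{-t}\}=\log f+\phi+2^{1-\phi}\leq\log f+2.
\]
It remains to bound $\bbE\log f$. The iterated logarithms come from the next
lemma.

\begin{lemma}\label{seq}
Let $u=(u_0,u_1,\ldots)$ be a probability vector with positive entries that is
eventually geometric. Put $s_k=\sum_{j\geq k}u_j$ and
$\Phi(u)=\sum_ju_j\log(u_j/u_{j+1})$. Then $\Phi(u)\geq\log^{(k)}(1/s_k)-3$ for
every $k\geq1$.
\end{lemma}
\begin{lemmaproof}
Jensen's inequality gives $\Phi(u)\geq\log(1/s_1)\geq0$, which proves the case
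$k=1$. Assume the claim for $k$, and put $s=s_1$ and
$X=\log^{(k)}(1/s_{k+1})$. We must show $\Phi(u)\geq\log^{(1)}X-3$. This is
immediate if $X<6$, so let $X\geq6$.

Let $u'_j=u_{j+1}/s$. By induction and~\eqref{lip},
$\Phi(u')\geq X-\log(1/s)-3$. Using $u_0=1-s$, $u_1\leq s$, and
$t\log(1/t)<2/3$ for $0<t\leq1$, we obtain
\begin{align*}
\Phi(u)=u_0\log\frac{u_0}{u_1}+s\,\Phi(u')
&\geq\log\frac1s+s(X-3)-(1-s)\log\frac1{1-s}-2s\log\frac1s\\
&\geq\log\frac1s+\frac{sX}{2}-2.
\end{align*}
Since $sX/2\geq\log(sX/2)$, this is at least $\log X-3$.
\end{lemmaproof}

\begin{lemma}\label{rivals}
If $p=\max_xP(x)$, then
$\bbE_{m\sim P}\log F_P(P(m)/A)\leq\ell(P)+\rho(\alpha,pN)+5$.
\end{lemma}
\begin{lemmaproof}
Write $F=F_P$, $I_j=(pA^{-j-1},pA^{-j}]$ and $u_j=\int_{I_j}F$. Since $F$ is
positive on $(0,p]$ and constant near $0$, the vector $u$ satisfies the
hypotheses of Lemma~\ref{seq}. Since $F\leq N$, we have $s_k\leq pN/A^k$, and
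so $\Phi(u)\geq\sigma(\alpha,pN)-3$. Also $\int_{I_j}F(z/A)\,dz=Au_{j+1}$.
Jensen's inequality on each $I_j$ now gives
\[
\bbE\log\frac{F(Z/A)}{F(Z)}\leq\sum_ju_j\log\frac{Au_{j+1}}{u_j}
=a-\Phi(u)\leq\rho(\alpha,pN)+3.
\]
As $Z\leq P(m)$, we have $F(P(m)/A)\leq F(Z/A)$, and~\eqref{li} completes the
proof.
\end{lemmaproof}

\noindent
The theorem follows because $\rho(\alpha,pN)\leq\rho(\alpha,N)$.
\end{proof}

\subsubsection{Lower bound for error-free communication}

\begin{theorem}\label{lb0}
Every error-free scheme has length at least $H(P)+\rho(\alpha,N)-O(1)$ on some
prior $P$.
\end{theorem}
\begin{proof}
We define a family of priors in enough generality to use it again later. Suppose
that $\alpha\geq4$, that $1\leq D\leq N$ is an integer, and that
$2\leq B\leq\rho(\alpha,N/D)$. Note that this forces $N/D\geq4$. Put
\[
\tau_1=a-B,\qquad\tau_{k+1}=2^{\tau_k},\qquad y_k=\tau_k+k+1.
\]
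Since $\tau_1\geq\sigma(\alpha,N/D)\geq1$, we have
$\log^{(k)}(DA^k/N)\leq\tau_1$ for every $k$. Exponentiating $k$ times gives
\begin{equation}\label{fits}
DA^k2^{-\tau_k}\leq N.
\end{equation}
Let $K\geq1$ be least such that $y_{K+1}>(K+1)a$. As $y_1\leq a$, we have
$y_k\leq ka$ for $1\leq k\leq K$. Define the positive integers
\[
N_0=D,\qquad N_k=D\lfloor A^k2^{-y_k}\rfloor\quad(1\leq k\leq K).
\]
By~\eqref{fits} their sum is at most $D+N/2\leq N-1$. We can therefore fix a set
$M_0\subset M$ of size $\sum_jN_j$ and a spare message $x_*\notin M_0$.

An {\em arrangement} $\pi$ is a partition of $M_0$ into {\em levels}
$L_0,\ldots,L_K$ with $|L_j|=N_j$. The prior $P_\pi$ gives probability
$1/\alpha$ to $x_*$, probability $p_j=p_0A^{-j}$ to each message of $L_j$, and
probability $0$ to all other messages. Here $p_0\leq1/D$ is determined by
normalization. The masses $w_j=N_jp_j$ satisfy $\sum_jw_j=1-1/\alpha$, and
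$w_j\leq2^{-y_j}$ for $j\geq1$. We will show that a message of level $j$ incurs
an overhead of about
\[
g_j=a-y_{j+1}\qquad(0\leq j\leq K).
\]

\begin{lemma}\label{gain}
We have $\sum_{j=0}^Kw_jg_j\geq B-O(1)$. The level of a sample from $P_\pi$,
with $x_*$ counted as a separate level, has entropy $O(1)$. If $D=1$, then
$H(P_\pi)\leq\sum_jw_j\,ja+O(1)$.
\end{lemma}
\begin{lemmaproof}
We have $\sum_jw_ja=a-a/\alpha=a-O(1)$ and $w_0y_1\leq a-B+2$. For $j\geq1$,
\[
w_jy_{j+1}\leq2^{-\tau_j-j-1}(2^{\tau_j}+j+2)\leq(j+3)2^{-j-1},
\]
and these terms sum to $O(1)$. This proves the first claim. The second follows
from $w_j\leq2^{-j}$. The third follows from the second and $N_j\leq A^j$.
\end{lemmaproof}

The spare message lets us normalize Bob's priors.

\begin{lemma}\label{close}
Let $q\geq0$ be a function on $M_0$ of total mass at most $3/4$, and extend it
to a distribution $Q$ by placing the remaining mass on $x_*$. Then $Q$ is
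$\alpha$-close to every $P_\pi$ that satisfies
$P_\pi/\alpha\leq q\leq\alpha P_\pi$ on $M_0$. In particular, if the levels of
each message in $\pi$ and $\pi'$ differ by at most one, then some $Q$ is
$\alpha$-close to both $P_\pi$ and $P_{\pi'}$.
\end{lemma}
\begin{lemmaproof}
Closeness at $x_*$ requires $1/A\leq Q(x_*)\leq1$, which holds because
$Q(x_*)\geq1/4$. For the second claim, take $q=\max\{P_\pi,P_{\pi'}\}/\alpha$.
It has mass at most $2/\alpha$, and $q\leq\alpha\min\{P_\pi,P_{\pi'}\}$.
\end{lemmaproof}

Now take $D=1$ and $B=\rho(\alpha,N)$. We may assume that $\alpha\geq4$ and
$B\geq2$, since otherwise $B=O(1)$ and a point mass proves the theorem. Choose
$\pi$ uniformly, and let $\len_j$ be the expected codeword length when Alice has
prior $P_\pi$ and $m$ is uniform in $L_j$.

Fix $j<K$. Let $Y$ be the partition obtained from $\pi$ by moving $m$ to level
$j+1$, and let $U=L_{j+1}\cup\{m\}$ be level $j+1$ of $Y$. Given $Y$, the
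message $m$ is uniform in $U$ and determines $\pi$. By Lemma~\ref{close}, any two
of the resulting priors are $\alpha$-close to a common $Q$. Hence, for each $R$,
different choices of $m$ receive different codewords. Since
\begin{equation}\label{pool}
|U|=N_{j+1}+1\geq A^{j+1}2^{-y_{j+1}}=2^{ja+g_j},
\end{equation}
we conclude that $\len_j\geq ja+g_j-2$. This also holds for $j=K$, because
$Ka+g_K<0$ by the choice of $K$. By Lemma~\ref{gain}, the length of the scheme
averaged over $\pi$ is at least
\[
\sum_jw_j(ja+g_j)-2\geq H(P_\pi)+B-O(1).
\]
All the priors $P_\pi$ have the same entropy, so one of them is as required.
\end{proof}

\subsection{The price of communication with errors}

\subsubsection{Upper bound for communication with errors}
The scheme of~\cite{bj19} sends about $\log(\alpha/(\epsilon P(m)))$ bits. We
replace $1/P(m)$ by $F_P(Z)$, which removes the $\log H(P)$ term from the
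redundancy. We also spend part of the error budget on sending nothing.

\begin{theorem}\label{ub1}
For $0<\epsilon\leq1$ there is a scheme with error $\epsilon$ and redundancy at
most $(1-\epsilon)\min\{\rho(\alpha,N),\psi(\alpha,\epsilon)\}+7$.
\end{theorem}
\begin{proof}
Let $\eta=\min\{\epsilon,1/\log\alpha\}$, so that $\psi=\log(\alpha/\eta)$.
Using a separate part of $R$, Alice draws $Z$ uniformly from $(0,P(m)]$ and
sends the first $\lceil\log(\alpha F_P(Z)/\eta)\rceil$ bits of $r_m$.
By~\eqref{li}, the redundancy is at most $\psi+3$. The standard decoder errs
only if some $x\neq m$ with $Q(x)\geq Q(m)$ shares this prefix. Since
$Q(m)\geq Z/\alpha$, there are at most $F_Q(Z/\alpha)$ candidates for $x$. The
error probability is therefore at most
\[
\bbE\left[\frac{\eta\,F_Q(Z/\alpha)}{\alpha\,F_P(Z)}\right]
\leq\frac\eta\alpha\int_0^\infty F_Q(z/\alpha)\,dz=\eta.
\]

Suppose that a scheme has redundancy at most $r$, and that Alice replaces her
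codeword by the empty string with probability $\delta$. The error grows by at
most $\delta$, and the length becomes at most
$(1-\delta)(\ell(P)+r)\leq\ell(P)+(1-\delta)r$. Applying this to the scheme
above with $\delta=\epsilon-\eta$ gives redundancy at most
$(1-\epsilon)\psi+\eta\psi+3\leq(1-\epsilon)\psi+5$. Applying it to
Theorem~\ref{ub0} with $\delta=\epsilon$ gives $(1-\epsilon)\rho(\alpha,N)+7$.
We use the better of the two schemes.
\end{proof}

\subsubsection{Lower bound for communication with errors}

\begin{theorem}\label{lb1}
For $0<\epsilon\leq1$, every scheme with error $\epsilon$ has length at least
\[
H(P)+(1-\epsilon)\min\{\rho(\alpha,N),\psi(\alpha,\epsilon)\}-O(1)
\]
on some prior $P$.
\end{theorem}
\begin{proof}
As in~\cite{bj19}, we reduce from the problem in which Bob knows a random set
containing Alice's message. We need a sharp tradeoff for that problem.

\begin{lemma}\label{set}
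Let $m$ be uniform in a set $U$ of size $u$, and let $S$ be a uniformly random
subset of $U$ of size $s\geq2$ containing $m$. Let $c:U\to\{0,1\}^*$ be any map,
and let $\hat m$ be a function of $c(m)$ and $S$. If $0\leq b\leq\log u$ and
$\lambda\geq\max\{b,2^b/s\}$, then
\[
\bbE|c(m)|+\lambda\Pr[\hat m\neq m]\geq b-O(1).
\]
\end{lemma}
\begin{lemmaproof}
Let $k(m)$ be the number of elements of $U$ with codeword $c(m)$, and let $X$ be
the number of them in $S\setminus\{m\}$. Given $S$ and $c(m)$, the message is
uniform over $X+1$ candidates, so $\Pr[\hat m\neq m]\geq\bbE[X/(X+1)]$. Given
$m$, the variable $X$ is hypergeometric, with mean
$\xi=(k(m)-1)(s-1)/(u-1)$ and variance at most $\xi$. By Cauchy--Schwarz, when
$\xi>0$,
\[
\bbE\left[\frac X{X+1}\,\middle|\,m\right]\geq
\frac{\xi^2}{\bbE[X(X+1)\mid m]}\geq\frac\xi{2+\xi},
\]
and the resulting bound is trivial when $\xi=0$. Writing $d=b-|c(m)|$, it thus
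suffices to show that
\[
\bbE\left[d-\frac{\lambda\xi}{2+\xi}\right]\leq O(1).
\]

Messages with $d<2$ contribute at most $2$. Next consider messages with $d\geq2$
and $k(m)\leq u2^{-b+d/2}$. There are $2^{b-d}$ strings of length $b-d$, so the
messages of this kind with a given value of $d$ have probability at most
$2^{-d/2}$. The possible values of $d$ are spaced by $1$, so their total
contribution is at most $\sum_dd\,2^{-d/2}=O(1)$.

Every remaining message has $k(m)>u2^{-b+d/2}\geq2$. Then $\xi\geq k(m)s/(4u)$,
and hence $\lambda\xi\geq2^{d/2}/4$. Since also $\lambda\geq d$,
\[
\frac{\lambda\xi}{2+\xi}=\left(\frac1\lambda+\frac2{\lambda\xi}\right)^{-1}
\geq\left(\frac1d+8\cdot2^{-d/2}\right)^{-1}\geq d-8d^22^{-d/2}\geq d-O(1).
\]
\end{lemmaproof}

Take the family of priors from the proof of Theorem~\ref{lb0}, with $D=1$ and
$B=\min\{\rho(\alpha,N),\psi(\alpha,\epsilon)\}$. As before, we may assume that
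$B\geq2$ and that $\alpha$ exceeds a suitable absolute constant. For $j<K$, put
\[
b_j=ja+g_j\geq0,\qquad s_j=\min\{N_{j+1}+1,\lceil\alpha A^j/2\rceil\}\geq2,
\qquad\lambda_j=\max\{b_j,2^{b_j}/s_j\}.
\]

Fix $j<K$. Choose $\pi$ uniformly, and then choose a uniformly random set
$T\subseteq L_{j+1}$ of size $s_j-1$. Let $q=\alpha P_\pi$ on $T$ and
$q=P_\pi/\alpha$ on $M_0\setminus T$. The mass of $q$ is at most
\[
1/\alpha+(\alpha A^j/2)\cdot\alpha A^{-j-1}\leq3/4,
\]
so Lemma~\ref{close} gives a prior $Q$ that is $\alpha$-close to $P_\pi$. This
pair is chosen before the message. Therefore, when $m$ is uniform in $L_j$, the
error probability is at most $\epsilon/w_j$.

Define $Y$ and $U$ as before, and let $S=T\cup\{m\}$. The function $q$ equals
$p_j/\alpha$ on all of $S$. At any other message it equals $p_i/\alpha$, where
$i$ is the level of that message in $Y$. Thus $Q$ is determined by $(Y,S)$,
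while $P_\pi$ is determined by $(Y,m)$. Given $Y$ and $R$, we are in the setting
of Lemma~\ref{set}, with $b_j\leq\log|U|$ by~\eqref{pool}. Averaging its
conclusion gives $\len_j+\lambda_j\epsilon/w_j\geq b_j-O(1)$. We multiply by
$w_j$, sum over $j$, and use $\len_K\geq0>Ka+g_K$ and Lemma~\ref{gain}. The
average length of the scheme is then at least
\[
H(P_\pi)+B-\epsilon\sum_{j<K}\lambda_j-O(1).
\]

It remains to show that $\epsilon\sum_{j<K}\lambda_j\leq\epsilon B+O(1)$. Let
$\theta=2^B/\alpha=\alpha2^{-\tau_1}$. Since $B\leq\psi$, we have
$\theta\leq\max\{\log\alpha,1/\epsilon\}$. By~\eqref{pool} and
$y_{j+1}\geq\tau_1+j+2$,
\[
2^{b_j}/s_j\leq\max\{1,2\alpha2^{-y_{j+1}}\}\leq\max\{1,2^{-j}\theta\}.
\]
For $j=0$ we have $b_0=B-2$. If $\theta>1$, then $B>\log\alpha$. In all cases,
therefore, $\lambda_0\leq\max\{B,1/\epsilon\}$, and so
$\epsilon\lambda_0\leq\epsilon B+1$.

There are further terms only if $K\geq2$. In that case
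$2^{\tau_1}\leq y_2\leq2a$, so $\theta\geq\alpha/(2a)>\log\alpha$. This forces
$\epsilon\leq1/\theta\leq2a/\alpha$. Moreover $2^{K-1}\leq\tau_K\leq Ka$, which
gives $K\leq a$ for large $\alpha$. Since $b_j\leq Ka$,
\[
\epsilon\sum_{j=1}^{K-1}\lambda_j\leq\epsilon(K^2a+\theta)
\leq2a^4/\alpha+1=O(1).
\]
\end{proof}

\section{The Price of Uncertainty for Many Messages}
Now suppose that Alice sends $n$ independent samples from $P$ in one codeword,
and that Bob must always recover all of them. The {\em per-message redundancy}
of a scheme is the supremum over $P$ of its length minus $\ell(P^n)$, divided by
$n$.

\begin{theorem}\label{many}
Let $n\geq\max\{2,\log N\}$ and $V=\max\{N/n,2\}$. The optimal error-free
per-message redundancy is
\[
\min\{\rho(\alpha,V),\ \log V-\log\log V\}+O(1).
\]
The lower bound holds for every $n\geq1$.
\end{theorem}
\begin{proof}
We begin with the upper bound. Since $\ell(P^n)\leq n\log N\leq n^2$,
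inequality~\eqref{ao} gives $\ell(P^n)\geq nH(P)-O(n)$, so we may compare with
$nH(P)$. At the cost of one flag bit, tuples of probability zero can be sent
verbatim, and we ignore them.

We use the familiar large-alphabet method of describing a tuple by its distinct
symbols, their multiplicities, and their order. The leading term $\log V$ is
known in universal compression~\cite{os04}; we include the calculation to the
precision that we need.

\begin{lemma}\label{univ}
Let $\mu$ be a positive function of total mass at most $1$ on a countable set
$\Omega$, and let $\gamma(p)=(1-(1-p)^n)/(np)$. There is a prefix code for
$\Omega^n$ whose expected length per symbol, for $n$ independent samples from
any finitely supported $P$, is at most
\[
H(P)+\sum_{x:P(x)>0}P(x)\left[\log\min\{1,nP(x)\}
+\gamma(P(x))\log\frac1{n\mu(x)}\right]+O(1).
\]
\end{lemma}
\begin{lemmaproof}
Give a tuple in which each $x$ occurs $k_x$ times the weight
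\[
W=(2e)^{-n}\,\frac{\prod_xk_x!}{n!}\prod_{x:k_x>0}n\mu(x).
\]
Each multiset arises from $n!/\prod_xk_x!$ tuples, and each set of $d$ symbols
supports at most $2^n$ multisets. The weights therefore sum to at most
$e^{-n}\sum_dn^d/d!\leq1$, so there is a prefix code with lengths
$\lceil\log1/W\rceil$. Now $n!\leq n^n$, and
$t^k/k!\leq e^t\min\{1,t\}^k$ for $t>0$. Hence
\[
\frac{\prod_xP(x)^{k_x}}{W}\leq(2e^2)^n
\prod_{x:k_x>0}\frac{\min\{1,nP(x)\}^{k_x}}{n\mu(x)}.
\]
Take logarithms and expectations, using $\bbE k_x=nP(x)$ and
$\Pr[k_x>0]=nP(x)\gamma(P(x))$.
\end{lemmaproof}

\noindent{\em The bound $\log V-\log\log V$.}
Apply the lemma with $\mu$ uniform on $M$. For $np\leq1$ and $n\geq2$,
\[
1-(1-p)^n\leq np-\tbinom n2p^2+\tbinom n3p^3\leq np-(np)^2/6.
\]
Since $\gamma$ is nonincreasing, $\gamma(p)\leq1-t/6$ for all $p$, where
$t=\min\{1,np\}$. Each bracket in the lemma is therefore at most
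$\log t+(1-t/6)\log V$. Applying $\log y\leq y$ with $y=(t\log V)/6$ bounds this
by $\log V-\log\log V+\log6$.

\medskip\noindent{\em The bound $\rho(\alpha,V)$.}
We give each message a name that Bob can decode, and apply the lemma to the
names. Put
\[
\tilde P(x)=\min\{P(x),1/n\},\qquad\omega=\sum_x\tilde P(x)\leq1,\qquad
\hat P=\tilde P/\omega,\qquad F=F_{\hat P}.
\]
For $x$ in the support of $P$, let $t(x)=\lceil\log1/\hat P(x)\rceil$ and
$h(x)=\lceil\log F(2^{-t(x)}/A)\rceil\in\{0,\ldots,n\}$. Every rival $x'$ of $x$
under $P$ has $\hat P(x')\geq\hat P(x)/A$, so $x$ has at most $2^{h(x)}$ rivals.
Let $o(x)\geq0$ be least such that no rival shares the first $h(x)+o(x)$ bits of
$r_x$. Then $\Pr[o(x)>i]\leq2^{-i}$, so $\bbE\,o(x)\leq2$. The {\em name} of $x$
consists of $h(x)$, $o(x)$ and this prefix. The standard decoder recovers $x$
from its name. In particular, for each $R$ the names are distinct, and their
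distribution has entropy $H(P)$.

Alice first sends in unary the integers
$c_i=\lceil n\hat P(\{x:h(x)=i\})\rceil$ for $0\leq i\leq n$. Their sum is at
most $3n$, so this takes $O(n)$ bits. She then sends the $n$ names using
Lemma~\ref{univ}, where each possible name with parameters $(h,o)$ and $c_h>0$
has weight $\frac{c_h}{3n}2^{-h-2o-1}$. These weights sum to at most $1$. Write
$\mu_x$ for the weight of the name of $x$. We have
\[
P(x)\log\min\{1,nP(x)\}=\tilde P(x)\log(n\tilde P(x)),\qquad
0\leq P(x)\gamma(P(x))\leq\tilde P(x)\leq1/n,
\]
and $\max\{0,\log\frac1{n\mu_x}\}\leq\log\frac1{n\mu_x}+n\mu_x$. So the sum in
the lemma is at most
\begin{equation}\label{kl}
1+\sum_x\tilde P(x)\log\frac{\tilde P(x)}{\mu_x}
\leq1+\omega\,\bbE_{x\sim\hat P}\log\frac{\hat P(x)}{\mu_x}.
\end{equation}

Let $C_t$ be the number of messages with $t(x)=t$. Their total $\hat P$-mass
lies between $C_t2^{-t}$ and $2C_t2^{-t}$. Since $h(x)$ depends only on $t(x)$,
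we get $c_{h(x)}/n\geq C_{t(x)}\hat P(x)/2$. Averaged over $R$, the expectation
in~\eqref{kl} is thus at most $\bbE[h(x)-\log C_{t(x)}]+O(1)$.

We bound the two terms separately. We have $2^{-t(x)}\geq\hat P(x)/2$ and
$N\max_x\hat P(x)\leq V/\omega$. Lemma~\ref{rivals} for $\hat P$ and
$\sqrt2\,\alpha$, together with~\eqref{rhofacts}, gives
\[
\bbE\,h(x)\leq\ell(\hat P)+\rho(\alpha,V)+\log(1/\omega)+7.
\]
Assigning a string of length $\lfloor\log i\rfloor$ to the $i$th most likely
message shows that $\ell(\hat P)\leq\bbE\log F(2^{-t(x)})$. By Jensen's
inequality and the monotonicity of $F$,
\[
\ell(\hat P)-\bbE\log C_{t(x)}\leq\bbE\log\frac{F(2^{-t(x)})}{C_{t(x)}}
\leq\log\sum_t2\cdot2^{-t}F(2^{-t})\leq\log\left(4\int F\right)=2.
\]
The average of~\eqref{kl} is therefore at most
$\omega\rho(\alpha,V)+\omega\log(1/\omega)+O(1)\leq\rho(\alpha,V)+O(1)$.

\medskip\noindent{\em The lower bound.}
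Let $B^*=\min\{\rho(\alpha,V),\log V-\log\log V\}$. We may assume $B^*\geq4$, so
that $V=N/n$ and $a\geq5$. We use the family from the proof of
Theorem~\ref{lb0} with $D=n\lceil B^*\rceil$ and $B=B^*-2$. This value of $D$
makes repeated messages rare. We first check that the parameters are allowed.

\begin{lemma}
We have $B\leq\rho(\alpha,N/D)$.
\end{lemma}
\begin{lemmaproof}
We must show that $\log^{(k)}(\lceil B^*\rceil A^k/V)\leq a-B^*+2$ for all $k$.
For $k=1$, this follows from $\lceil B^*\rceil\leq2\log V$,
$B^*\leq\log V-\log\log V$, and $B^*\leq a-1$.

For $k\geq2$, put $z=A^k/V$ and $\sigma=\sigma(\alpha,V)\leq a-B^*$. Since
$\lceil B^*\rceil\leq a$, it suffices to show $\log^{(k)}(az)\leq\sigma+2$.
By~\eqref{lip}, $\log^{(k)}(x^2)\leq\log^{(k)}x+1$ for $x\geq2$ and $k\geq2$.
If $z\geq a$, then $\log^{(k)}(az)\leq\log^{(k)}(z^2)\leq\sigma+1$. If
$z\leq1/a$, then $\log^{(k)}(az)=1$. In the remaining case,
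$\log(Az)\geq a-\log a\geq a/2$, and
\[
\log^{(k)}(az)\leq\log^{(k)}(a^2)\leq\log^{(k)}(a/2)+2
\leq\log^{(k+1)}(Az)+2\leq\sigma+2.
\]
\end{lemmaproof}

Choose $\pi$ uniformly and then $\mathbf m\sim P_\pi^n$. Let $X$ record the level
of each sample and whether it is the first occurrence of its message. By
Lemma~\ref{gain}, $H(X)=O(n)$. Obtain $Y$ from $\pi$ by simultaneously moving
each sampled message of level $j<K$ to level $j+1$. Let $k_j$ be the number of
distinct messages moved from level $j$, with $k_{-1}=k_K=0$. These numbers are
determined by $X$.

All pairs $(\pi,\mathbf m)$ with the same $X$ are equally likely, and
$(X,Y,\mathbf m)$ determines $\pi$. So, given $(X,Y)$, the tuple $\mathbf m$ is
uniform over its possible values. In every possible $\pi$, each message has
either its level in $Y$ or one less. By Lemma~\ref{close}, distinct possible
tuples must receive distinct codewords for each $R$. The average length of the
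scheme is therefore at least $H(\mathbf m\mid X,Y)-2$, and
\[
H(\mathbf m\mid X,Y)=H(\pi,\mathbf m)-H(X,Y)
=nH(P_\pi)+H(\pi)-H(Y\mid X)-O(n).
\]

The levels of $Y$ have sizes $N'_j=N_j-k_j+k_{j-1}$. We bound $H(Y\mid X)$ by
counting partitions with these sizes. Since $N'_j!/N_j!\geq N_j^{N'_j-N_j}$ and
$\log(N_{j+1}/N_j)\geq g_j-1$,
\[
H(\pi)-H(Y\mid X)\geq\bbE\sum_j\log\frac{N'_j!}{N_j!}
\geq\sum_{j<K}\bbE[k_j]\log\frac{N_{j+1}}{N_j}
\geq\sum_{j<K}\bbE[k_j]\,g_j-n.
\]
Every message of $M_0$ has probability at most $1/D$, so
$(1-n/D)nw_j\leq\bbE[k_j]\leq nw_j$ for $j<K$. As $g_j\leq B\leq D/n$, it
follows that $\bbE[k_j]g_j\geq nw_j(g_j-1)$, whatever the sign of $g_j$. Finally
$g_K<0$, so Lemma~\ref{gain} gives $\sum_{j<K}w_jg_j\geq B-O(1)$. The average
length is thus at least $n(H(P_\pi)+B^*-O(1))$, and
$\ell(P_\pi^n)\leq nH(P_\pi)$.
\end{proof}

Kamath's conjecture, as recorded in~\cite{bj19}, is that for $\beta\in[0,1)$,
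$n=\tilde\Theta(N^\beta)$ and $\alpha=\tilde O(N^{1/(2-2\beta)})$, the optimal
per-message redundancy is $(2-2\beta)\log\alpha+\Theta(1)$. We read it in the
error-free model, whose $2\log\alpha$ bound it extends. Fix $0<\beta<1$ and let
$\alpha=N^\kappa$ with $0<\kappa\leq1/(2-2\beta)$. The terms with $k\geq2$ in
$\sigma$ are at most $\log a+1$, so Theorem~\ref{many} gives a per-message
redundancy of
\[
\min\{2\kappa,1-\beta\}\log N+O(\log\log N).
\]
This exceeds the conjectured value by $\Omega(\log N)$ when $\kappa<1/2$, and
falls below it by $\Omega(\log N)$ when $\kappa>1/2$. So the conjecture fails in
its leading term for every $\beta\in(0,1)$. For $\beta=0$, $n=1$ and
$\alpha=\sqrt N$, Theorem~\ref{main} shows that its leading term is right, but
that it is too large by $\log\log\alpha+O(1)$.

\section{Questions for future work}
First, we have not determined the additive constant. For unrestricted $N$, it
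would be interesting to know whether the error-free price minus $2\log\alpha$
converges as $\alpha$ grows, or oscillates because codeword lengths are
integers.

Second, the upper bound of Theorem~\ref{many} does not cover $2\leq n<\log N$.
In that range Alice cannot always afford to describe the distribution of her hash
lengths, and we do not know whether the lower-order terms remain the same. We
have also not considered many messages with positive error, where errors could
be counted either per message or per tuple.

Finally, our lower bounds apply also to deterministic schemes~\cite{hs16} and to
schemes with imperfectly shared randomness~\cite{cgms}, but our upper bounds do
not. In particular, our results do not decide the question of Haramaty and Sudan
of whether the length of a deterministic scheme must grow with $N$ when the
entropy and $\alpha$ are fixed.

\end{document}
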